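\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Girth and the Derived Series of a Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(n)$ be the length of a shortest non-trivial word in the $n$-th derived subgroup of the free group of rank two. Elkasapy and Thom showed that the exponential growth rate of $\beta(n)$ lies between $3$ and $(3+\sqrt{17})/2=3.561\ldots$. We prove that neither bound is sharp.\\
a) $\beta(n)\leq \frac32(1+\sqrt5)^n$. The words come from iterating a self-map of the complete graph on four vertices.\\
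b) Passing twice to the universal abelian cover multiplies the girth of any graph by at least $10$, and this constant is optimal. Hence $\beta(n)\geq 10^{n/2}$.\\
The growth rate therefore lies between $3.162$ and $3.237$. We do not determine its exact value. We also show that $\beta(3)=48$.

\smallskip

\begin{center}
{\em AMS subject classification = 20E05 (Primary), 20F14, 05C38}
\end{center}
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Statement of Results}
This paper concerns the shortest laws of solvable groups. Let $F$ be the free group on $a,b$. Its derived series is given by $F^{(0)}=F$ and $F^{(n+1)}=[F^{(n)},F^{(n)}]$. Put
$$\beta(n)=\min\{|w| : w\in F^{(n)},\ w\neq 1\},$$
where $|w|$ is word length. Thus $\beta(n)$ is the length of a shortest two-variable law that holds in all solvable groups of derived length at most $n$. It is also the girth of the Cayley graph of the free solvable group $F/F^{(n)}$. Iterated commutators give $\beta(n)\leq 4^n$.

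The depth of a word in the lower central series was bounded in terms of its length by Fox \cite{fox}. Malestein and Putman \cite{mp} studied the corresponding problem for curves on surfaces, for both the lower central and the derived series. The closest work to ours is that of Elkasapy and Thom \cite{et}, who proved
\begin{equation}\label{etbounds}
3^n\ \leq\ \beta(n)\ \leq\ C\left(\frac{3+\sqrt{17}}{2}\right)^n
\end{equation}
for a constant $C$. Their upper bound exploits cancellation in a recursively defined pair of commutators. Their lower bound comes from showing that each step down the derived series multiplies the girth by at least $3$. Elkasapy \cite{elk} later shortened the known words in the lower central series. For the derived series we know of no improvement on either rate in (\ref{etbounds}), so that the following has remained open.

\begin{question}\label{q}
Is either of the two rates in (\ref{etbounds}) the growth rate of $\beta(n)$?
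\end{question}

We answer Question \ref{q} in the negative. The ingredients are:\\
1) Iteration of an injective endomorphism whose image lies in the commutator subgroup. This idea is from \cite{et}, where the group has rank two. We use rank three, and measure length on the complete graph on four vertices instead of on a rose.\\
2) Immersions of graphs in the sense of Stallings \cite{stallings}, which guarantee that the resulting words are non-trivial.\\
3) The form $PQ^{-1}RP^{-1}QR^{-1}$ of a commutator, which goes back to Wicks \cite{wicks}.\\
4) A count, for each edge of a graph, of how many of its lifts a subgraph of the universal abelian cover must contain. The count for cycles gives the factor $3$ of \cite{et}. We carry it out for theta graphs.

\smallskip

Let $f_n$ denote the Fibonacci numbers, with $f_1=f_2=1$.

\smallskip

{\bf Theorem \ref{upper}:} For $n\geq 3$ we have $\beta(n)\leq 5\cdot 2^{n-2}f_{n+2}$. For all $n\geq 0$ we have $\beta(n)\leq\frac32(1+\sqrt5)^n$.

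\smallskip

The lower bound is a statement about arbitrary graphs. Write $g(\Gamma)$ for the girth of $\Gamma$, and $\Gamma^{(n)}$ for the cover corresponding to the $n$-th derived subgroup of $\pi_1(\Gamma)$.

\smallskip

{\bf Theorem \ref{ten} and Corollary \ref{lower}:} Every connected graph $\Gamma$ satisfies $g(\Gamma^{(2)})\geq 10\,g(\Gamma)$. In particular $\beta(n+2)\geq 10\,\beta(n)$ and $\beta(n)\geq 10^{n/2}$.

\smallskip

The two arguments meet exactly for small $n$.

\smallskip

{\bf Theorems \ref{sharp} and \ref{three}:}\\
a) For $n=1,2,3,4$, the least possible value of $g(\Gamma^{(n)})/g(\Gamma)$ is $3,10,30,100$ respectively.\\
b) $\beta(3)=48$.

\smallskip

For large $n$ they do not meet. We obtain
$$3.162\ldots=\sqrt{10}\ \leq\ \liminf_n\beta(n)^{1/n}\ \leq\ \limsup_n\beta(n)^{1/n}\ \leq\ 1+\sqrt5=3.236\ldots,$$
and the exact growth rate is not determined in this paper. We return to the remaining gap in Section \ref{gap}.

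\bigskip

\noindent {\bf Notation:}\\
1) $[u,v]=uvu^{-1}v^{-1}$.\\
2) $|P|$ is the length of a path $P$, and $|B|$ is the number of edges of a graph $B$.\\
3) $b_1(B)$ is the first Betti number of $B$.

\subsection{Graphs and abelian covers}
Graphs are connected unless stated otherwise. They may be infinite and may have loops and multiple edges. A path is a sequence of consecutive oriented edges. It is {\em reduced} if no edge is immediately followed by its reverse. Distinct reduced paths are not homotopic relative to their endpoints. A {\em cycle} is an embedded circle. The {\em girth} $g(\Gamma)$ is the least length of a cycle, and is $\infty$ for a tree. Equivalently, it is the least length of a closed path that is not null-homotopic.

A path $P$ defines a $1$-chain $c(P)\in C_1(\Gamma;\Z)$. For a $1$-chain $h$, let $\|h\|$ be the sum of the absolute values of its coefficients. Note that $|P|\geq\|c(P)\|$.

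Let $\Gamma'=\Gamma^{(1)}$ be the universal abelian cover of $\Gamma$, so that $\Gamma^{(n+1)}=(\Gamma^{(n)})'$. Suppose that $P$ and $Q$ start at the same vertex, and lift them to $\Gamma'$ from a common point. The lifts end at the same point if and only if $c(P)=c(Q)$.

Let $\mathcal R$ be the rose with petals $a,b$. Then $\mathcal R^{(n)}$ is the Cayley graph of $F/F^{(n)}$, and
$$\beta(n)=g(\mathcal R^{(n)}).$$
In particular $\mathcal R'$ is the square grid, $\beta(0)=1$ and $\beta(1)=4$.

\begin{lemma}\label{hex}
Let $P,Q,R$ be non-empty reduced paths from $x$ to $y$, with pairwise distinct first edges and pairwise distinct last edges. Then
$$H(P,Q,R)=PQ^{-1}RP^{-1}QR^{-1}$$
is a reduced closed path representing $[PQ^{-1},RQ^{-1}]$. If $c(P)=c(Q)=c(R)$, it represents a non-trivial element of $\pi_1(\Gamma,x)^{(2)}$.
\end{lemma}

\noindent {\bf Proof:} At each junction either two different last edges meet or two different first edges meet. So the path is reduced, and it is not null-homotopic. Expanding the commutator and cancelling $Q^{-1}Q$ gives $H(P,Q,R)$. If the three chains agree, then $PQ^{-1}$ and $RQ^{-1}$ lie in the commutator subgroup. $\Box$

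\smallskip

Applied in $\mathcal R$ to the paths $b$, $aba^{-1}$ and $a^{-1}ba$, Lemma \ref{hex} gives $\beta(2)\leq 14$.

\section{A Self-Map of the Tetrahedral Graph}

\subsection{The map}
Let $K$ be the complete graph on the vertices $1,2,3,4$, and let $\pi=\pi_1(K,1)$. We write a path in $K$ as its sequence of vertices. Call the edges $12$ and $34$ {\em diagonals}. Call the edges $13,14,23,24$ {\em sides}.

\begin{defn}{\rm
The map $\phi:K\to K$ sends the vertices $1,3$ to $1$ and the vertices $2,4$ to $2$. On edges it is given by
$$\begin{array}{lll}
\phi(12)=142, \qquad & \phi(23)=2341, \qquad & \phi(13)=123421,\\
\phi(34)=132, & \phi(41)=2431, & \phi(24)=213412.
\end{array}$$
Reversed edges are sent to the reversed paths.}
\end{defn}

\begin{lemma}\label{inj}
The homomorphism $\phi_*:\pi\to\pi$ is injective.
\end{lemma}

\noindent {\bf Proof:} The six paths above are reduced. The images of the edges leaving each vertex are as follows.
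$$\begin{array}{llll}
\mbox{From } 1: \quad & \phi(12)=142, & \phi(13)=123421, & \phi(14)=1342.\\
\mbox{From } 2: & \phi(21)=241, & \phi(23)=2341, & \phi(24)=213412.\\
\mbox{From } 3: & \phi(31)=124321, & \phi(32)=1432, & \phi(34)=132.\\
\mbox{From } 4: & \phi(41)=2431, & \phi(42)=214312, & \phi(43)=231.
\end{array}$$
In each row the three paths begin with three different edges. Hence $\phi$ takes non-empty reduced paths to non-empty reduced paths. $\Box$

\begin{lemma}\label{comm}
$\phi_*(\pi)\subset[\pi,\pi]$. Consequently $\phi_*(\pi^{(i)})\subset\pi^{(i+1)}$ for all $i$.
\end{lemma}

\noindent {\bf Proof:} Use the spanning tree consisting of $12,13,14$. Then $\pi$ is free on $x=1231$, $y=1341$ and $z=1421$. A path is read by recording $x,y,z$ for the edges $23,34,42$ and ignoring the edges of the tree. The paths
$$\phi(12),\quad \phi(34),\quad \phi(23),\quad \phi(41),\quad \phi(13),\quad \phi(24)$$
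read $z$, $x^{-1}$, $xy$, $z^{-1}y^{-1}$, $xyz$ and $y$ respectively. Therefore
\begin{align*}
\phi_*(x)&=z\cdot xy\cdot(xyz)^{-1}=[z,xy],\\
\phi_*(y)&=xyz\cdot x^{-1}\cdot z^{-1}y^{-1}=[x,yz],\\
\phi_*(z)&=yz\cdot y^{-1}\cdot z^{-1}=[y,z].
\end{align*}
The second assertion follows by induction on $i$. $\Box$

\begin{rmk}{\rm
The cover $K'$ is the Laves graph, which has girth ten \cite{coxeter}. The lift of $\phi$ to $K'$ sends $K$ to a ten-cycle together with two chords of length five.}
\end{rmk}

Now let $\psi:K\to\Gamma$ send vertices to vertices and edges to paths, possibly of length zero. Put
$$S(\psi)=\sum_{e\ \rm side}|\psi(e)|,\qquad D(\psi)=\sum_{e\ \rm diagonal}|\psi(e)|,\qquad T(\psi)=S(\psi)+D(\psi).$$
When we compose such maps, we concatenate paths without reducing them.

\begin{lemma}\label{count}
We have $D(\psi\phi)=S(\psi)$ and $S(\psi\phi)=2S(\psi)+4D(\psi)$. The numbers $t_k=T(\psi\phi^k)$ satisfy
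$$t_1=3S(\psi)+4D(\psi),\qquad t_{k+2}=2t_{k+1}+4t_k.$$
\end{lemma}

\noindent {\bf Proof:} The images of the two diagonals are $142$ and $132$. Together they cross each side once and cross no diagonal. The images of the four sides are $2341$, $2431$, $123421$ and $213412$. Together they cross each side twice and each diagonal four times. This gives the first two formulas and the value of $t_1$. The linear map $(S,D)\mapsto(2S+4D,S)$ has characteristic polynomial $\lambda^2-2\lambda-4$, which gives the recursion. $\Box$

\subsection{Short words}

\begin{prop}\label{general}
Suppose that $\psi_*:\pi\to\pi_1(\Gamma)$ is injective, with image in $\pi_1(\Gamma)^{(j)}$. Then for all $k\geq0$,
$$g(\Gamma^{(j+k+2)})\leq 5\,T(\psi\phi^k).$$
\end{prop}

\noindent {\bf Proof:} Fix a vertex $i$ of $K$ and orient the triangle on the other three vertices. For each vertex $l\neq i$, consider the loop that goes from $i$ to $l$, once around the triangle, and back to $i$. These three loops are reduced, and have distinct first edges and distinct last edges. They all have the same chain. Lemma \ref{hex} gives a closed path $w_i$ representing a non-trivial element of $\pi_1(K,i)^{(2)}$. It crosses each edge at $i$ four times, and each edge of the triangle six times.

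By Lemmas \ref{inj} and \ref{comm}, the closed path $\psi\phi^k(w_i)$ represents a non-trivial conjugacy class in $\pi_1(\Gamma)^{(j+k+2)}$. Hence it lifts to a closed path in $\Gamma^{(j+k+2)}$ that is not null-homotopic.

Each edge of $K$ contains two of the four vertices. So $w_1,\dots,w_4$ together cross it $4+4+6+6=20$ times. The average length of the four paths $\psi\phi^k(w_i)$ is therefore $5\,T(\psi\phi^k)$, and one of them is at most this long. $\Box$

\begin{theorem}\label{upper}
For $n\geq 3$ we have $\beta(n)\leq 5\cdot 2^{n-2}f_{n+2}$. For all $n\geq 0$ we have $\beta(n)\leq\frac32(1+\sqrt5)^n$.
\end{theorem}

\noindent {\bf Proof:} Define $\psi:K\to\mathcal R$ by collapsing the edge $12$ and setting
\begin{equation}\label{psi}
\psi(23)=a,\quad \psi(24)=b,\quad \psi(34)=ba^{-1},\quad \psi(13)=b^{-1}ab,\quad \psi(14)=a^{-1}ba.
\end{equation}
This map lifts to the grid $\mathcal R'$, with $1$ and $2$ going to $(0,0)$, $3$ to $(1,0)$ and $4$ to $(0,1)$. The lift collapses the edge $12$, which is a homotopy equivalence, and embeds the quotient. Its image is the union of the boundaries of three unit squares at the origin. Hence $\psi_*$ is injective, with image in $F^{(1)}$.

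Here $S(\psi)=8$ and $D(\psi)=2$. By Lemma \ref{count}, $t_0=10$ and $t_1=32$, and by induction $t_k=2^{k+1}f_{k+5}$. Proposition \ref{general}, with $j=1$ and $k=n-3$, gives the first assertion.

Let $\tau=(1+\sqrt5)/2$. Binet's formula gives $f_{n+2}\leq(\tau^{n+2}+\tau^{-n-2})/\sqrt5$. So for $n\geq3$,
$$5\cdot2^{n-2}f_{n+2}\ \leq\ \frac{\sqrt5}{4}\,(\tau^2+\tau^{-8})\,(2\tau)^n\ <\ \frac32(1+\sqrt5)^n.$$
For $n\leq2$ the second assertion follows from $\beta(0)=1$, $\beta(1)=4$ and $\beta(2)\leq14$. $\Box$

\section{Theta Graphs in Abelian Covers}

\subsection{General Facts}
A {\em theta graph} is a union of three arcs that have the same two distinct endpoints and are otherwise disjoint. A finite graph with $b_1=2$ and no vertex of valence one is a theta graph, a figure eight or a dumbbell. The last two contain a pair of edge-disjoint cycles.

\begin{defn}{\rm
Let $m(\Gamma)$ be the least number of edges in a connected subgraph $B\subset\Gamma$ with $b_1(B)\geq2$. It is $\infty$ if there is no such subgraph.}
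\end{defn}

A subgraph realizing $m(\Gamma)$ has $b_1=2$ and no vertex of valence one.

\begin{lemma}\label{planar}
Let $r\in\{2,3\}$, and let $B\subset\Gamma$ be a finite connected subgraph with $b_1(B)\geq r$. Then $|B|\geq\frac{r+1}{2}\,g(\Gamma)$.
\end{lemma}

\noindent {\bf Proof:} After deleting edges that lie on cycles, we may assume that $b_1(B)=r$. Since $b_1(K_{3,3})=4$ and $b_1(K_5)=6$, Kuratowski's theorem shows that $B$ embeds in the sphere. There are $r+1$ faces, and the boundary of each contains a cycle. The boundary walks of the faces have total length $2|B|$. $\Box$

\smallskip

The next Lemma contains the lower bound of Elkasapy and Thom \cite{et}. We include a proof, since we need the intermediate quantity $m(\Gamma)$.

\begin{lemma}\label{onestep}
Let $P$ be a closed path in $\Gamma$ with $c(P)=0$ that is not null-homotopic. Let $B$ be its image. Then $b_1(B)\geq2$ and $|P|\geq2|B|$. Hence
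$$g(\Gamma')\geq2\,m(\Gamma)\geq3\,g(\Gamma).$$
\end{lemma}

\noindent {\bf Proof:} If $b_1(B)\leq1$, then $\pi_1(B)$ is abelian, and $c(P)=0$ would make $P$ null-homotopic. Each edge of $B$ is crossed equally often in the two directions, so at least twice. Every cycle of $\Gamma'$ projects to a path $P$ of this kind, so $g(\Gamma')\geq 2\,m(\Gamma)$. The last inequality is Lemma \ref{planar}. $\Box$

\subsection{The two-step inequality}
Let $\Theta\subset\Gamma'$ be a theta graph. Orient its three arcs from one branch vertex to the other, and project them to paths $P_1,P_2,P_3$ in $\Gamma$, from $x$ to $y$. We allow $x=y$. We record three properties of these paths.\\
1) They are reduced, with pairwise distinct first edges and pairwise distinct last edges, because a covering map is locally injective.\\
2) They have a common chain $h$. Since the branch vertices of $\Theta$ are distinct, $h\neq0$.\\
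3) For $i\neq j$, the closed path $P_iP_j^{-1}$ is cyclically reduced and has zero chain. So Lemma \ref{onestep} applies to it.

Let $B\subset\Gamma$ be the union of the images of the $P_i$. By (3), $b_1(B)\geq2$. By (1), $x$ and $y$ have valence at least three in $B$, and $B$ has no vertex of valence one. We keep this notation for the next three Lemmas.

\begin{lemma}\label{walls}
$|\Theta|\geq2|B|+\|h\|$.
\end{lemma}

\noindent {\bf Proof:} Let $e$ be an edge of $B$, and let $h_e$ be its coefficient in $h$. If $h_e\neq0$, then each $P_i$ crosses $e$ at least $|h_e|$ times, and $3|h_e|\geq2+|h_e|$. If $h_e=0$, then any $P_i$ that crosses $e$ does so at least twice. In both cases $\Theta$ contains at least $2+|h_e|$ lifts of $e$. Now sum over $e$. $\Box$

\begin{lemma}\label{short}
If $\|h\|<g(\Gamma)$, then $|\Theta|\geq2\,g(\Gamma')-\|h\|$.
\end{lemma}

\noindent {\bf Proof:} The support of $h$ is too small to contain a cycle, so it is a forest. Since $\partial h=y-x$, the vertices $x$ and $y$ lie in one component of this forest. Let $Q$ be the reduced path joining them there. Then $h-c(Q)$ is a $1$-cycle supported in a forest. Hence $c(Q)=h$ and $|Q|=\|h\|$.

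At least two of the $P_i$ differ from $Q$. For each of these, $P_iQ^{-1}$ lifts to a closed path in $\Gamma'$ that is not null-homotopic. So $|P_i|\geq g(\Gamma')-\|h\|$. The remaining path has length at least $\|h\|$. Adding the three estimates gives the Lemma. $\Box$

\begin{lemma}\label{theta}
Suppose that $B$ is a theta graph. Then $|P_i|+|P_j|\geq3\,g(\Gamma)$ for all $i\neq j$, and $|P_i|+|P_j|\geq5\,g(\Gamma)$ for some $i\neq j$.
\end{lemma}

\noindent {\bf Proof:} The vertices $x$ and $y$ are branch vertices of $B$. So each $P_i$ is a concatenation of some number $k_i$ of whole arcs of $B$. Orient the arcs of $B$ away from $x$.

The closed path $P_iP_j^{-1}$ is a cyclic sequence of $k_i+k_j$ arcs, traversed alternately forwards and backwards. Consecutive arcs are distinct, so they form a cycle of $\Gamma$. Grouping the arcs in consecutive pairs, we obtain
$$|P_i|+|P_j|\geq\tfrac12(k_i+k_j)\,g(\Gamma).$$
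By Lemma \ref{onestep}, all three arcs of $B$ occur in $P_iP_j^{-1}$, and each occurs equally often in the two directions. So $k_i+k_j$ is even and at least $6$. It remains to find a pair with $k_i+k_j\geq10$.

First, $k_i+k_j\neq8$. Otherwise some arc would fill four of the eight cyclic positions. No two of these positions are adjacent, so they all have the same parity. The arc would then be traversed four times in the same direction, which is impossible.

Second, the three sums are not all equal to $6$. Otherwise $k_1=k_2=k_3=3$, and each $P_i$ has the form $pq^{-1}r$ with $q\neq p,r$. Here $q$ is the only arc with negative coefficient in $h$, so it does not depend on $i$. Then no $P_i$ begins with $q$. But the $P_i$ begin with three distinct arcs, a contradiction. $\Box$

\begin{prop}\label{five}
$m(\Gamma')\geq5\,g(\Gamma)$.
\end{prop}

\noindent {\bf Proof:} Write $g=g(\Gamma)$, so that $g(\Gamma')\geq3g$ by Lemma \ref{onestep}. We may assume that $m(\Gamma')$ is finite. Let $\Theta$ be a subgraph realizing it. If $\Theta$ contains two edge-disjoint cycles, then $|\Theta|\geq6g$. Otherwise $\Theta$ is a theta graph, and we define $h$ and $B$ as above.

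If $\|h\|<g$, then Lemma \ref{short} gives $|\Theta|>5g$.

If $\|h\|\geq g$ and $|B|\geq2g$, then Lemma \ref{walls} gives $|\Theta|\geq5g$.

Finally suppose that $|B|<2g$. Then $b_1(B)=2$ by Lemma \ref{planar}, and $B$ does not contain two edge-disjoint cycles. Since $B$ has no vertex of valence one, it is a theta graph. Summing the estimates of Lemma \ref{theta} over the three pairs gives $2|\Theta|\geq11g$. $\Box$

\smallskip

Lemma \ref{onestep}, applied to $\Gamma'$, gives $g(\Gamma^{(2)})\geq2\,m(\Gamma')$. Together with Proposition \ref{five}, this proves the following.

\begin{theorem}\label{ten}
Every connected graph $\Gamma$ satisfies $g(\Gamma^{(2)})\geq10\,g(\Gamma)$.
\end{theorem}

\begin{cor}\label{lower}
For all $n\geq0$, we have $\beta(n+2)\geq10\,\beta(n)$ and $\beta(n)\geq10^{n/2}$.
\end{cor}

\noindent {\bf Proof:} Apply Theorem \ref{ten} to $\mathcal R^{(n)}$. Then use $\beta(0)=1$ and $\beta(1)=4>\sqrt{10}$. $\Box$

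\smallskip

\noindent {\bf Note:} The bounds of Theorem \ref{upper} and Corollary \ref{lower} hold in every free group of rank at least two. The upper bound follows by inclusion. The lower bound follows by applying Theorem \ref{ten} to the covers of a rose with more petals.

\section{Examples and Consequences}

\subsection{Optimal constants}

\begin{theorem}\label{sharp}
Let $\Gamma$ range over connected graphs of finite girth. For $n=1,2,3,4$, the least value of $g(\Gamma^{(n)})/g(\Gamma)$ is $3,10,30,100$ respectively.
\end{theorem}

\noindent {\bf Proof:} The lower bounds follow from Lemma \ref{onestep} and Theorem \ref{ten}, together with the identity $\Gamma^{(i+j)}=(\Gamma^{(i)})^{(j)}$.

For equality, let $\Gamma$ have two vertices joined by four edges, so that $g(\Gamma)=2$. Lemma \ref{hex}, applied to three of these edges, gives $g(\Gamma')\leq6$. Collapsing the two diagonals of $K$ is a homotopy equivalence $\psi:K\to\Gamma$ with $S(\psi)=4$ and $D(\psi)=0$. By Lemma \ref{count}, $t_0=4$, $t_1=12$ and $t_2=40$. Proposition \ref{general}, with $j=0$, now gives
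$$g(\Gamma^{(2)})\leq20,\qquad g(\Gamma^{(3)})\leq60,\qquad g(\Gamma^{(4)})\leq200. \qquad \Box$$

\subsection{The third derived subgroup}

\begin{theorem}\label{three}
$\beta(3)=48$.
\end{theorem}

\noindent {\bf Proof:} For the upper bound, take the image of $w_1$ under the map (\ref{psi}). Explicitly, it is $H(P,Q,R)$, where
\begin{align*}
P&=aba^{-1}b^{-1},\\
Q&=b^{-1}ab\cdot ba^{-1}b^{-1}a\cdot b^{-1}a^{-1}b,\\
R&=a^{-1}ba\cdot b^{-1}aba^{-1}\cdot a^{-1}b^{-1}a.
\end{align*}
By the proofs of Proposition \ref{general} and Theorem \ref{upper}, this is a non-trivial element of $F^{(3)}$. Its length is $2(4+10+10)=48$.

For the lower bound, let $\Gamma=\mathcal R'$ be the square grid, so that $g(\Gamma)=4$. We first claim that a finite connected subgraph of $\Gamma$ has at least $7$ edges if $b_1\geq2$, and at least $10$ edges if $b_1\geq3$. We may assume that $b_1=r\in\{2,3\}$. Each of the $r$ bounded faces has boundary length at least $4$. The smallest axis-parallel rectangle containing the subgraph has area at least $r$. So its perimeter is at least $6$ if $r=2$, and at least $8$ if $r=3$. The boundary walk of the unbounded face is at least as long as this perimeter. The boundary walks count each edge twice, and the claim follows. In particular $g(\Gamma')\geq14$, by Lemma \ref{onestep}.

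By Lemma \ref{onestep} again, it suffices to show that $m(\Gamma')\geq24$. Let $\Theta$ realize $m(\Gamma')$. If it contains two edge-disjoint cycles, then $|\Theta|\geq28$. Otherwise it is a theta graph, and we use the notation $P_i,h,B$ of Section 3.

If $\|h\|<4$, then Lemma \ref{short} gives $|\Theta|\geq25$. If $\|h\|\geq4$ and $b_1(B)\geq3$, then Lemma \ref{walls} gives $|\Theta|\geq24$.

Suppose finally that $b_1(B)=2$. Since $B$ has no vertex of valence one, it has no proper connected subgraph with $b_1=2$. By Lemma \ref{onestep}, each $P_iP_j^{-1}$ therefore has image $B$, and $|P_i|+|P_j|\geq2|B|$. If $|B|\geq8$, summing over the three pairs gives $2|\Theta|\geq48$. If $|B|=7$, then $B$ cannot contain two edge-disjoint cycles, so it is a theta graph. By Lemma \ref{theta}, one pair has total length at least $20$. Hence $2|\Theta|\geq14+14+20=48$. $\Box$

\smallskip

The proof also shows that $\beta(2)=14$. Starting the induction in Corollary \ref{lower} from $\beta(2)$ and $\beta(3)$, we get the following.

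\begin{cor}
For all $n\geq2$,
$$\tfrac75\,(\sqrt{10})^n\ \leq\ \beta(n)\ \leq\ \tfrac32\,(1+\sqrt5)^n.$$
\end{cor}

\subsection{Laws for solvable permutation groups}
Dixon \cite{dixon} proved that a solvable permutation group of degree $N$ has derived length at most $\frac52\log_3N$. Applying Theorem \ref{upper} with $n=\lfloor\frac52\log_3N\rfloor$ gives the following.

\begin{cor}
For each $N$ there is a non-trivial word in two letters, of length at most $\frac32N^\gamma$, that is a law in every solvable subgroup of the symmetric group $S_N$. Here $\gamma=\frac52\log_3(1+\sqrt5)<2.68$.
\end{cor}

\subsection{The remaining gap}\label{gap}
Two problems remain.

\smallskip

\noindent {\bf Problem 1:} Is the growth rate of $\beta(n)$ equal to $1+\sqrt5$? We have not ruled out that a graph of larger rank carries a more efficient self-map than $\phi$.

\smallskip

\noindent {\bf Problem 2:} Find the least value of $g(\Gamma^{(n)})/g(\Gamma)$ for $n\geq5$. By Theorem \ref{sharp}, iterating an inequality of the form $g(\Gamma^{(n)})\geq c\,g(\Gamma)$, valid for all graphs, cannot give a rate above $\sqrt{10}$ when $n\leq4$. For $n=5$ and $n=6$, the example in that proof has ratio at most $320$ and $1040$ respectively. The lower bounds proved here are $300$ and $1000$.

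\end{document}
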